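\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Spin}{\mathrm{Spin}}

\begin{document}

\title{Killing tensors on glued manifolds with holonomy $G_{2}$ and $\Spin(7)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} We show that a very general metric with exceptional holonomy on a twisted connected sum, or on one of a large class of Joyce's manifolds, has no Killing tensors of any rank except the powers of the metric. In each rank the possible exceptions form a proper analytic subset of the relevant component of the moduli space, and the glued metrics eventually leave this subset.

\section{Introduction}

By Bochner's theorem, Killing vector fields on a compact Ricci-flat manifold are parallel. A compact manifold with holonomy $G_{2}$ or $\Spin(7)$ therefore has no continuous symmetries. It could still have hidden symmetries, that is, first integrals of the geodesic flow which are polynomials of higher degree in the velocity. This note deals with the problem of excluding them.

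A symmetric $p$-tensor $K$ on a Riemannian manifold $(M,g)$ is a Killing tensor of rank $p$ if
\begin{equation}\label{killing}
(\nabla_{v}K)(v,\dots ,v)=0,\quad\forall v\in TM.
\end{equation}
Equivalently, the function $K(v):=K(v,\dots ,v)$ is preserved by the geodesic flow. We call $K$ trivial if this function is constant on the unit sphere bundle, so that $K$ is zero or a constant multiple of $g^{p/2}$. Deciding whether a given metric has hidden symmetries is difficult even for symmetric spaces, see \cite{mn,nienhaus}. For $p\geq 2$ the Weitzenb\"ock formula involves the full curvature tensor. It gives vanishing theorems when the sectional curvature is non-positive \cite{ds,hms}, which never happens for a non-flat Ricci-flat metric. The skew-symmetric problem is better understood: Semmelmann \cite{sem} proved that Killing forms on compact manifolds with holonomy $G_{2}$ or $\Spin(7)$ are parallel. As far as we know, no compact manifold with one of these holonomy groups has been shown to have only trivial Killing tensors, even in rank two.

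We consider three gluing constructions, recalled in Section \ref{prel}. Each produces a family of metrics which degenerates as a parameter tends to a limit:
\begin{itemize}
\item[(A)] the twisted and extra-twisted connected sums \cite{kov,chnp,nord}, as the length of the neck tends to infinity;
\item[(B)] Joyce's $\Spin(7)$-manifolds obtained from Calabi-Yau $4$-orbifolds \cite{j99}, as the size of the resolution tends to zero;
\item[(C)] Joyce's resolutions of $T^{7}/\Gamma$ and $T^{8}/\Gamma$ which satisfy condition $(*)$ of Section \ref{prel}, again as the size of the resolution tends to zero. These include the original examples in \cite{jg2,jspin}.
\end{itemize}

\begin{thm}\label{main}
Let $M$ be a compact manifold with a family of metrics of holonomy $G=G_{2}$ or $\Spin(7)$, of type {\rm (A)}, {\rm (B)} or {\rm (C)}.
\begin{enumerate}
\item For every $p$, all metrics of the family whose parameter is close enough to the limit have only trivial Killing tensors of rank at most $p$.
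\item Let $\mathcal M$ be a connected component of the moduli space of metrics with holonomy $G$ on $M$ which contains members of the family with parameter arbitrarily close to the limit. For every $p$, the metrics in $\mathcal M$ with a non-trivial Killing tensor of rank $p$ form a closed, nowhere dense, real-analytic subset. Hence, outside a meagre subset of $\mathcal M$ of measure zero, all Killing tensors of all ranks are trivial.
\end{enumerate}
\end{thm}

Theorem \ref{main} answers the question for very general metrics in these families only. We do not prove that the exceptional subsets are empty, and the question for an arbitrary compact manifold with holonomy $G_{2}$ or $\Spin(7)$ remains open.

The paper is arranged as follows. Section \ref{prel} lists the estimates we take from the gluing constructions and contains two lemmas on geodesics. Only $C^{0}$ estimates are needed. In Section \ref{kahler} we show that Killing tensors are parallel on the Calabi-Yau pieces of the constructions. These pieces do have non-trivial parallel tensors, and the main task is to show that none survives the gluing. We do this by following geodesics from one piece to another. In Section \ref{tcs} they cross the neck of a twisted connected sum, and in Section \ref{orb} they are deflected by an Eguchi-Hanson space.

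The closest result in the literature is due to Kruglikov and Matveev \cite{km}, who proved that a generic Riemannian metric has only trivial Killing tensors. Their genericity refers to the space of all metrics, so it gives no information on a finite-dimensional family of Einstein metrics. Killing tensors on Riemannian products with a compact factor were described in \cite{mnred}. The use of deflected trajectories to exclude first integrals is familiar from the $n$-centre problem, see \cite{bolotin}.

In the final Section we prove the second part of Theorem \ref{main} and draw consequences for analytic first integrals, for the symmetries of the Laplacian and for locally defined Killing tensors.

\section{Preliminary material}\label{prel}

Manifolds are connected and geodesics have unit speed. For a Killing tensor $K$ and a geodesic $\gamma$, we write $K(\gamma)$ for the constant $K(\gamma')$. The letter $C$ denotes constants which do not depend on the gluing parameter.\\

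{\bf The Killing equation.} We write (\ref{killing}) as $dK=0$, where $d$ is the symmetrized covariant derivative. The symbol of $d$ is multiplication of polynomials by a linear form, so it is injective. Hence weak solutions are smooth and satisfy interior elliptic estimates. On a compact manifold, $d:H^{1}\to L^{2}$ has finite-dimensional kernel and closed range.

A Killing tensor $K$ on a compact manifold is called normalized at $y$ if $\max_{|v|=1}|K(v)|=1$ and $K(v)=0$ for some unit vector $v$ at $y$. Any non-trivial Killing tensor can be normalized at any given point, by subtracting a trivial one and rescaling. (In odd rank a zero exists because $K(-v)=-K(v)$.)\\

{\bf Twisted connected sums.} We follow Section 2 of \cite{cgn}. The two pieces in (A) are
$$
N_{\pm}=(S^{1}\times V_{\pm})/\Gamma_{\pm},
$$
with the product metrics $h_{\pm}$. Here $V_{\pm}$ is an asymptotically cylindrical Calabi-Yau $3$-fold with holonomy $\mathrm{SU}(3)$, and $\Gamma_{\pm}$ is a finite cyclic group which rotates $S^{1}$ freely. The end of $N_{\pm}$ is $\R_{+}\times T^{2}\times S$, where $S$ is a K3 surface, and $h_{\pm}$ converges exponentially in the coordinate $t_{\pm}\in\R_{+}$, with all derivatives, to a product metric $h_{0}$. The factor $S^{1}$ gives a parallel unit vector field $u_{\pm}$ on $N_{\pm}$. On the end, $u_{\pm}$ and its dual $1$-form are constant and tangent to $T^{2}$.

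The manifold $M$ is obtained by gluing the regions $\{t_{\pm}\leq T\}$ along an isometry of the cross-sections, under which $u_{+}$ and $u_{-}$ form an angle in $(0,\pi)$. It contains a neck $[-T,T]\times T^{2}\times S$, with first coordinate $s=T-t_{+}=t_{-}-T$. For large $T$ there is a metric $g_{T}$ with holonomy $G_{2}$ which is exponentially close to the glued metric (see \cite{kov}, Theorem 5.34 and \cite{cgn}, Theorem 2.1). Thus, for some $\alpha>0$,
\begin{equation}\label{neck}
\begin{aligned}
|g_{T}-h_{\pm}|&\leq Ce^{-\alpha T}&&\text{on }\{t_{\pm}\leq T\},\\
|g_{T}-h_{0}|&\leq Ce^{-\alpha(T-|s|)}&&\text{on the neck.}
\end{aligned}
\end{equation}

{\bf Resolutions of orbifolds.} In (B) and (C) one starts from a compact Ricci-flat orbifold $(Y,h)$ of dimension $n$, whose singular set $\Sigma$ has codimension at least four. In (B), $Y$ is the quotient of a K\"ahler orbifold with holonomy $\mathrm{SU}(4)$ by an isometric involution. In (C), $Y=T^{n}/\Gamma$ is flat. The singularities are resolved by gluing in Ricci-flat models of size $t$. The glued metric is then corrected to a Ricci-flat metric $g_{t}$, and the correction is $O(t^{1/3})$ in $C^{0}$ (see \cite{jbook}, Theorems 11.6.1 and 13.6.1, and \cite{j99}, Sections 2 and 5). In particular, the diameters of the $g_{t}$ are bounded, and $g_{t}\to h$ uniformly on compact subsets of $Y\setminus\Sigma$, which we regard as subsets of $M$.

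Let $V$ be a Euclidean $4$-space with an orthogonal complex structure $I$. The Eguchi-Hanson metric $k_{a}$ on $V\setminus\{0\}$ is the K\"ahler metric with potential $f(|z|^{2})$, where $f'(\sigma)=\sigma^{-1}\sqrt{\sigma^{2}+a^{4}}$. The metric $k_{0}$ is Euclidean and
\begin{equation}\label{ehdecay}
|k_{a}-k_{0}|\leq C(a/|z|)^{4}\quad\text{for }|z|\geq a.
\end{equation}
In case (C), we call $V\subset\R^{n}$ an Eguchi-Hanson subspace if some point of $\Sigma$ has a neighbourhood isometric to a ball around the origin of $V^{\perp}\times(V/\pm1)$, and there are constants $a,R>0$ and $\beta\in(0,1]$ such that
\begin{equation}\label{eh}
|g_{t}-(g_{V^{\perp}}+k_{at})|\leq Ct^{\beta}
\end{equation}
on the part of this ball where $|z|>Rt$. Here $z$ is the component in $V$. By the estimates just quoted, the normal space of any singular stratum resolved with the Eguchi-Hanson metric has this property. Our assumption in (C) is:
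\begin{itemize}
\item[$(*)$] The groups $\mathrm{SO}(V)$, where $V$ runs over the Eguchi-Hanson subspaces, generate a group acting transitively on $S^{n-1}$.
\end{itemize}
If $V\cap V'\neq 0$, then $\mathrm{SO}(V)$ and $\mathrm{SO}(V')$ generate $\mathrm{SO}(V+V')$. So $(*)$ holds if these subspaces span $\R^{n}$ and can be ordered so that each meets the sum of the preceding ones non-trivially. For the orbifold $T^{7}/\mathbb{Z}_{2}^{3}$ of \cite{jg2} they are the coordinate subspaces with indices $1234$, $1256$, $1357$. For $T^{8}/\mathbb{Z}_{2}^{4}$ in \cite{jspin} there is also $5678$. Thus $(*)$ holds in both cases.\\

{\bf Limits of Ricci-flat metrics.} The first lemma is a standard consequence of Anderson's regularity theorem.

\begin{lem}\label{limit}
Let $(U,h)$ be a Riemannian manifold, not necessarily complete. Let $g_{j}$ be Ricci-flat metrics, defined on open sets exhausting $U$, which converge to $h$ uniformly on compact sets. Let $K_{j}$ be Killing tensors of rank $p$ for $g_{j}$, with $|K_{j}|\leq 1$ on unit vectors. After passing to a subsequence, there is a Killing tensor $K$ of $h$, with $|K|\leq 1$ on unit vectors, such that:
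\begin{enumerate}
\item If $\gamma_{j}$ are $g_{j}$-geodesic segments in a fixed compact set, with lengths bounded above and away from zero, then a subsequence converges uniformly to an $h$-geodesic $\gamma$, and $K_{j}(\gamma_{j})\to K(\gamma)$ along it.
\item Every compact $h$-geodesic segment is a uniform limit of $g_{j}$-geodesics.
\item The injectivity radii of the $g_{j}$ are bounded below on compact sets.
\end{enumerate}
\end{lem}

\begin{proof}
For large $j$, the $g_{j}$-balls of a fixed small radius centred in a compact set have almost Euclidean volume. By \cite{anderson}, their harmonic radii are bounded below. The Einstein equation then bounds all derivatives of $g_{j}$ in harmonic coordinates, so a subsequence converges smoothly in the sense of Cheeger and Gromov. The comparison maps subconverge to a map which locally preserves distances and identifies the limit with $(U,h)$. This map is smooth, by the Myers-Steenrod theorem. Hence there are embeddings $\psi_{j}\to\mathrm{Id}$, the convergence being locally uniform, with $\psi_{j}^{*}g_{j}\to h$ in $C^{\infty}_{\mathrm{loc}}$. By interior estimates, a subsequence of $\psi_{j}^{*}K_{j}$ converges in $C^{\infty}_{\mathrm{loc}}$. All three statements follow.
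\end{proof}

The second lemma is an approximate conservation of momentum. Let $S$ be a compact Riemannian manifold, possibly a point. Let $h$ be the product metric on $\R^{k}\times S$ and $x$ the projection to $\R^{k}$. The mean velocity of a curve $\gamma$ on $[\tau,\tau']$ is the vector $(x(\gamma(\tau'))-x(\gamma(\tau)))/(\tau'-\tau)$ of $\R^{k}$.

\begin{lem}\label{straight}
There are constants $c\in(0,\frac14)$, $\varepsilon_{0}>0$ and $C$, depending only on $k$ and $S$, with the following property. Let $B\subset\R^{k}$ be a unit ball and $g$ a Ricci-flat metric on $B\times S$ with $|g-h|\leq\varepsilon\leq\varepsilon_{0}$. Let $\gamma$ be a $g$-geodesic such that $x(\gamma(\tau))$ is the centre of $B$. If $\ell_{1},\ell_{2}\leq c$ and $\frac12\leq\ell_{1}/\ell_{2}\leq2$, then the mean velocities of $\gamma$ on $[\tau-\ell_{1},\tau]$ and on $[\tau,\tau+\ell_{2}]$ differ by at most $C\sqrt{\varepsilon}$.
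\end{lem}

\begin{proof}
If $c$ and $\varepsilon_{0}$ are small enough, then $\gamma$ is minimizing on $[\tau-c,\tau+c]$. Otherwise we would obtain a sequence contradicting Lemma \ref{limit} (3). So $h$-distances between points of this segment agree with differences of the parameter, up to a factor $1+O(\varepsilon)$.

For each of the two intervals, let $A_{i}$ be the increment of $x\circ\gamma$ and let $\sigma_{i}$ be the distance in $S$ between the endpoints. Put $e_{i}:=(A_{i},\sigma_{i})/\ell_{i}\in\R^{k+1}$. Then $|e_{i}|\leq1+C\varepsilon$. By the triangle inequality in $S$,
$$
|\ell_{1}e_{1}+\ell_{2}e_{2}|\geq(1-C\varepsilon)(\ell_{1}+\ell_{2}).
$$
The identity
$$
\ell_{1}\ell_{2}|e_{1}-e_{2}|^{2}=(\ell_{1}+\ell_{2})(\ell_{1}|e_{1}|^{2}+\ell_{2}|e_{2}|^{2})-|\ell_{1}e_{1}+\ell_{2}e_{2}|^{2}
$$
now gives $|e_{1}-e_{2}|^{2}\leq C\varepsilon$.
\end{proof}

When $S$ is a point, the lemma holds by scaling on a ball of any radius $\rho$, with $\ell_{i}\leq c\rho$.

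\section{Bounded Killing tensors on Calabi-Yau pieces}\label{kahler}

The following tool will be applied to the limits of our families.

\begin{prop}\label{parallel}
Let $N$ be a complete Ricci-flat K\"ahler manifold with at most linear volume growth, or a compact Ricci-flat K\"ahler orbifold. If a Killing tensor on $N$ is bounded, together with each of its covariant derivatives, then it is parallel.
\end{prop}

Write $\nabla=\nabla'+\nabla''$ for the decomposition into types $(1,0)$ and $(0,1)$. The curvature has type $(1,1)$, so $(\nabla')^{j}Q$ is symmetric in its $j$ derivative slots, for any complex tensor field $Q$. This flatness of $\nabla'$ is also the basis of \cite{kapranov}. Sections annihilated by a power of $\nabla'$ are, up to conjugation, Shimura's nearly holomorphic sections \cite{shimura}. The next lemma is the classical degree bound for Killing tensors of flat space \cite{thompson}, applied in the $(1,0)$ directions.

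\begin{lem}\label{nilp}
Let $Q$ be a section of $S^{a}(T^{1,0})^{*}\otimes S^{b}(T^{0,1})^{*}$ on a K\"ahler manifold, viewed as a polynomial $Q(z,\bar w)$. If $(\nabla_{z}Q)(z,\bar w)=0$ for all $z,w\in T^{1,0}$, then $(\nabla')^{a+1}Q=0$.
\end{lem}

\begin{proof}
Fix a point and a vector $\bar w$, and put
$$
F(\xi,z):=(\nabla^{a+1}_{\xi,\dots,\xi}Q)(z,\bar w),\quad\xi,z\in T^{1,0}.
$$
This polynomial has degree $a+1$ in $\xi$ and degree $a$ in $z$. Let $D:=\sum z_{i}\,\partial/\partial\xi_{i}$. Differentiating the hypothesis $a$ times in the direction $\xi$, and using the symmetry of the derivative slots, we get $DF=0$.

For the standard Hermitian product on polynomials, in which multiplication by a variable is adjoint to differentiation, $D^{*}=\sum\xi_{i}\,\partial/\partial z_{i}$. The commutator $D^{*}D-DD^{*}$ is the degree in $\xi$ minus the degree in $z$. Therefore
$$
0=\|DF\|^{2}=\|D^{*}F\|^{2}+\|F\|^{2},
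$$
and $F=0$. By symmetry of the derivative slots, $(\nabla')^{a+1}Q=0$.
\end{proof}

\begin{lem}\label{descent}
Let $N$ be as in Proposition \ref{parallel} and let $Q$ be a bounded complex tensor field on $N$. If $\nabla'Q$ is parallel, then $Q$ is parallel.
\end{lem}

\begin{proof}
The difference $(\nabla')^{*}\nabla'-(\nabla'')^{*}\nabla''$ is given by the action of the Ricci form, so it vanishes. Hence $\nabla^{*}\nabla Q=2(\nabla')^{*}\nabla'Q=0$, and $\operatorname{div}\operatorname{grad}|Q|^{2}=2|\nabla Q|^{2}$. A bounded subharmonic function on $N$ is constant, by the maximum principle in the compact case and by \cite{cy} in the non-compact case. So $\nabla Q=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{parallel}]
Let $K$ be the Killing tensor and $p$ its rank. Decompose $K(z+\bar w)=\sum_{a+b=p}K_{a,b}(z,\bar w)$ according to bidegree. The part of bidegree $(a+1,b)$ of (\ref{killing}) is
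$$
(\nabla_{z}K_{a,b})(z,\bar w)+(\nabla_{\bar w}K_{a+1,b-1})(z,\bar w)=0,
$$
where $K_{p+1,-1}:=0$. We use induction on $b$. If $K_{a+1,b-1}$ is parallel, then Lemma \ref{nilp} gives $(\nabla')^{a+1}K_{a,b}=0$. We apply Lemma \ref{descent} to $(\nabla')^{j}K_{a,b}$ for $j=a,a-1,\dots,0$ in turn, and find that $K_{a,b}$ is parallel.
\end{proof}

\section{Twisted connected sums}\label{tcs}

This Section proves the first part of Theorem \ref{main} in case (A).

\begin{prop}\label{tcsprop}
For every $p$ and all sufficiently large $T$, the metric $g_{T}$ has only trivial Killing tensors of rank $p$.
\end{prop}

We argue by contradiction. Suppose that $T_{j}\to\infty$ and that $g_{j}:=g_{T_{j}}$ has a normalized Killing tensor $K_{j}$ of rank $p$. By (\ref{neck}) and Lemma \ref{limit}, we may assume that $K_{j}$ has limits $K_{\pm}$ on $N_{\pm}$.

\begin{lem}\label{ends}
There are continuous functions $F_{\pm}$ on $[-1,1]$, smooth in the interior, such that $K_{\pm}(v)=F_{\pm}(\langle v,u_{\pm}\rangle)$ for all unit vectors $v$ on $N_{\pm}$.
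\end{lem}

\begin{proof}
The tensor $K_{\pm}$ is bounded and $N_{\pm}$ has bounded geometry, so each covariant derivative of $K_{\pm}$ is bounded. Its pull-back to $S^{1}\times S^{1}\times V_{\pm}$ is Killing, hence parallel by Proposition \ref{parallel}. Thus $K_{\pm}$ is parallel. The holonomy group $\mathrm{SU}(3)$ of $V_{\pm}$ is transitive on the unit sphere of $u_{\pm}^{\perp}$, and the claim follows.
\end{proof}

Call a sequence $s_{j}\in[-T_{j},T_{j}]$ central if $T_{j}-|s_{j}|\to\infty$. After translating $s$ by $s_{j}$, the metrics $g_{j}$ converge to $h_{0}$ on the cylinder $\R\times T^{2}\times S$. Let $K_{0}$ be any limit of the $K_{j}$ obtained in this way. For a vector $v$ on the cylinder, we denote by $w\in\R^{3}$ its component along $\R\times T^{2}$, and by $w_{0}$ its component along $\R$.

\begin{lem}\label{cross}
For every unit vector $v$ on the cylinder,
\begin{equation}\label{match}
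K_{0}(v)=F_{+}(\langle w,u_{+}\rangle)=F_{-}(\langle w,u_{-}\rangle).
\end{equation}
\end{lem}

\begin{proof}
By continuity we may assume that $w_{0}\neq0$. We treat the case $w_{0}>0$; in the other case the two directions of time are interchanged. We apply Lemma \ref{straight} with $k=3$, on the covering of the neck in which $T^{2}$ is replaced by $\R^{2}$.

Choose $g_{j}$-geodesics $\gamma_{j}$ which converge on $[0,c]$ to the $h_{0}$-geodesic with initial velocity $v$, and extend them to all times. Then $K_{j}(\gamma_{j})\to K_{0}(v)$. For fixed $j$, put $s^{i}:=s(\gamma_{j}(ic))$ and let $w^{i}$ be the mean velocity on $[ic,(i+1)c]$. Note that $w^{0}\to w$ as $j\to\infty$.

Fix a large number $L$. If $|s^{i}|\leq T_{j}-L$, then (\ref{neck}) and Lemma \ref{straight} give
\begin{equation}\label{step}
|w^{i}-w^{i-1}|\leq Ce^{-\alpha(T_{j}-|s^{i}|)/2}.
\end{equation}
As long as $|w^{i}-w|\leq w_{0}/2$, we have $s^{i+1}-s^{i}\geq cw_{0}/2$. Over any set of values $s^{i}\in[-T_{j}+L,T_{j}-L]$ with this spacing, the right hand sides of (\ref{step}) sum to at most $C'e^{-\alpha L/2}$. Here $C'$ depends on $w_{0}$, but not on $j$ or $L$. Take $L$, and then $j$, so large that
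$$
C'e^{-\alpha L/2}+|w^{0}-w|\leq w_{0}/2.
$$
By induction on $i$, there is a first index $i\geq0$ with $s^{i+1}>T_{j}-L$, and for this index
$$
|w^{i}-w^{0}|\leq C'e^{-\alpha L/2}.
$$

The segment $\gamma_{j}([ic,(i+1)c])$ lies in the compact subset $\{|t_{+}-L|\leq1\}$ of $N_{+}$. A subsequence of these segments converges to an $h_{+}$-geodesic $\gamma_{+}$, whose mean velocity $w^{+}$ satisfies $|w^{+}-w|\leq C'e^{-\alpha L/2}$. The function $\langle\gamma_{+}',u_{+}\rangle$ is constant. It equals $\langle w^{+},u_{+}\rangle$, because the $1$-form dual to $u_{+}$ is a constant form on $T^{2}$. Since $K_{j}$ is constant along $\gamma_{j}$,
$$
K_{0}(v)=\lim K_{j}(\gamma_{j})=K_{+}(\gamma_{+})=F_{+}(\langle w^{+},u_{+}\rangle).
$$
Letting $L\to\infty$, we get the first equality in (\ref{match}). Following $\gamma_{j}$ backwards in time, into $N_{-}$, we get $K_{0}(v)=F_{-}(\langle w,u_{-}\rangle)$ in the same way.
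\end{proof}

\begin{proof}[Proof of Proposition \ref{tcsprop}]
Apply Lemma \ref{cross} with $s_{j}=0$. Every $w$ in the unit ball of $\R^{3}$ comes from a unit vector $v$. Differentiating (\ref{match}) with respect to $w$ gives
$$
F_{+}'(\langle w,u_{+}\rangle)\,u_{+}=F_{-}'(\langle w,u_{-}\rangle)\,u_{-}.
$$
As $u_{+}$ and $u_{-}$ are linearly independent, $F_{+}$ and $F_{-}$ are constant, with a common value $\kappa$. So $K_{+}$, $K_{-}$ and all the limits $K_{0}$ are equal to $\kappa$ on unit vectors.

Let $v_{j}$ be any sequence of $g_{j}$-unit vectors. Along a subsequence, their base points either stay in a compact subset of $N_{+}$ or $N_{-}$, or have central $s$-coordinates. By Lemma \ref{limit} (1), $K_{j}(v_{j})\to\kappa$ along a further subsequence. Choosing $v_{j}$ with $K_{j}(v_{j})=0$ gives $\kappa=0$. Choosing $v_{j}$ with $|K_{j}(v_{j})|=1$ gives $|\kappa|=1$, a contradiction.
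\end{proof}

\section{Resolutions of orbifolds}\label{orb}

We turn to the remaining cases of the first part of Theorem \ref{main}.

\begin{prop}\label{orbprop}
In cases {\rm (B)} and {\rm (C)}, for every $p$ and all sufficiently small $t$, the metric $g_{t}$ has only trivial Killing tensors of rank $p$.
\end{prop}

Suppose that $t_{j}\to0$ and that $g_{j}:=g_{t_{j}}$ has a Killing tensor $K_{j}$ of rank $p$, normalized at a fixed point $y_{0}\in Y\setminus\Sigma$. By Lemma \ref{limit}, we may assume that $K_{j}$ has a limit $K$ on $Y\setminus\Sigma$. We first show that the $K_{j}$ cannot concentrate near the singular set.

\begin{lem}\label{nontrivial}
The tensor $K$ extends to a non-trivial parallel tensor on the orbifold $Y$.
\end{lem}

\begin{proof}
For every $\mu>0$ there is a constant $C_{\mu}$ such that
\begin{equation}\label{remez}
\sup_{S^{n-1}}|P|\leq C_{\mu}\sup_{\Omega}|P|
\end{equation}
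for all homogeneous polynomials $P$ of degree $p$ on $\R^{n}$ and all sets $\Omega\subset S^{n-1}$ of measure at least $\mu$. Otherwise a normalized limit of counterexamples would be a non-zero polynomial vanishing on a subset of $S^{n-1}$ of positive measure.

Let $B\subset Y\setminus\Sigma$ be a small closed ball around $y_{0}$, and let $D$ bound the diameters of the $g_{j}$. For $q\in M$, let $\Omega_{q}$ be the set of initial velocities of minimizing $g_{j}$-geodesics from $q$ to points of $B$. Since $g_{j}$ is Ricci-flat, Bishop's inequality gives
$$
\mathrm{vol}_{g_{j}}(B)\leq|\Omega_{q}|\,D^{n}/n.
$$
So $|\Omega_{q}|$ is bounded below, independently of $q$ and $j$. Every value of $K_{j}$ on $\Omega_{q}$ is also taken on a unit vector over $B$. We apply (\ref{remez}) at a point $q$ where $|K_{j}|$ attains its maximum $1$, and see that the maximum of $|K_{j}|$ over $B$ is bounded below. Hence $K\neq0$. As $K$ vanishes on a unit vector at $y_{0}$, it is non-trivial.

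In a uniformizing chart, $\Sigma$ is a finite union of submanifolds of codimension at least four. It can therefore be cut off by functions whose gradients tend to zero in $L^{1}$. Since $K$ is bounded, it solves $dK=0$ weakly across $\Sigma$, and so it extends smoothly. Finally, $Y$ or $Y\times S^{1}$ is finitely covered by a compact Ricci-flat K\"ahler orbifold. By Proposition \ref{parallel}, $K$ is parallel.
\end{proof}

In case (B) the holonomy group of $Y$ contains $\mathrm{SU}(4)$, which is transitive on $S^{7}$. All parallel symmetric tensors are then trivial, and Lemma \ref{nontrivial} is already a contradiction.

In case (C), $K$ is given by a homogeneous polynomial $P$ on $\R^{n}$, which is not constant on $S^{n-1}$. We fix an Eguchi-Hanson subspace $V$ and show that $P$ is invariant under $\mathrm{SO}(V)$. Rescaling the parameter $t$, we may take $a=1$ in (\ref{eh}).

\begin{lem}\label{deflect}
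There is $\theta_{0}>0$ with the following property. Let $e_{-},e_{+}$ be unit vectors in a Lagrangian plane $\Pi\subset V$, forming an angle in $(0,\theta_{0})$. Then there is a complete geodesic $\gamma$ of $k_{1}$, contained in $\{|z|>R\}$, such that $\gamma'(\tau)\to e_{\pm}$ as $\tau\to\pm\infty$.
\end{lem}

\begin{proof}
The plane $\Pi$ is the fixed set of an antilinear isometric involution of $V$, which preserves $k_{1}$. So $\Pi\setminus\{0\}$ is totally geodesic. With $\rho:=(1+|z|^{4})^{1/4}$ and the polar angle $\theta$, its metric is
$$
\frac{d\rho^{2}}{1-\rho^{-4}}+\rho^{2}d\theta^{2}.
$$
By Clairaut's relation, a geodesic whose minimal value of $\rho$ is $b>1$ goes to infinity in both directions, and sweeps out the angle
$$
\Theta(b)=2\int_{0}^{1}\frac{d\eta}{\sqrt{(1-\eta^{2})(1-\eta^{4}/b^{4})}}.
$$
Its velocity has limits at $\pm\infty$, which differ by a rotation through $\Theta(b)-\pi$. This number is positive, depends continuously on $b$, and tends to zero as $b\to\infty$. Since $\mathrm{O}(\Pi)$ acts by isometries, the claim follows.
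\end{proof}

\begin{lem}\label{invariance}
The polynomial $P$ is invariant under $\mathrm{SO}(V)$.
\end{lem}

\begin{proof}
Fix $w'\in V^{\perp}$ and $m>0$ with $|w'|^{2}+m^{2}=1$. Let $e_{\pm}$ and $\gamma$ be as in Lemma \ref{deflect}, and put $w_{\pm}:=w'+me_{\pm}$. We claim that
\begin{equation}\label{inout}
P(w_{+})=P(w_{-}).
\end{equation}
We work in the uniformizing chart, a ball in $V^{\perp}\times V$. The curve $\zeta(\tau):=(\tau w',\gamma(m\tau))$ is a geodesic of $g_{V^{\perp}}+k_{1}$, with asymptotic velocities $w_{\pm}$. By (\ref{eh}), the metrics $g_{j}$, dilated by the factor $t_{j}^{-1}$, converge to $g_{V^{\perp}}+k_{1}$ locally uniformly on $\{|z|>R\}$.

Fix $\eta\in(0,m/4)$ and a large number $A$. By Lemma \ref{limit} (2), there are $g_{j}$-geodesics $\gamma_{j}$ with $t_{j}^{-1}\gamma_{j}(t_{j}\tau)\to\zeta(\tau)$ uniformly on $[-2A,2A]$. We extend them to all times and assume that $K_{j}(\gamma_{j})$ converges to a number $\kappa$.

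Let $c$ be the constant of Lemma \ref{straight} for $\R^{n}$. Put $\lambda:=cm/4$ and $\tau_{i}:=(1+\lambda)^{i}At_{j}$, and let $w^{i}$ be the mean velocity of $\gamma_{j}$ on $[\tau_{i},\tau_{i+1}]$. For $A$ large, and then $j$ large,
$$
|\gamma_{j}(\tau_{0})-\tau_{0}w_{+}|\leq\eta\tau_{0},\qquad|w^{0}-w_{+}|\leq\eta/2.
$$
Choose $\delta\in(0,1)$ such that the ball of radius $2\delta$ lies in the chart. We show by induction that $|w^{i}-w_{+}|\leq\eta$ as long as $\tau_{i}\leq\delta$.

If this holds for all indices smaller than $i$, then $|\gamma_{j}(\tau_{i})-\tau_{i}w_{+}|\leq\eta\tau_{i}$. So the ball of radius $m\tau_{i}/4$ around $\gamma_{j}(\tau_{i})$ lies in the chart and in $\{|z|\geq m\tau_{i}/2\}$. On this ball, (\ref{ehdecay}) and (\ref{eh}) give
$$
|g_{j}-h|\leq C\big(t_{j}^{\beta}+(t_{j}/\tau_{i})^{4}\big)\leq C(t_{j}/\tau_{i})^{\beta},
$$
where the constants may now depend on $m$. For $A$ large, the scaled form of Lemma \ref{straight} applies and yields $|w^{i}-w^{i-1}|\leq C(t_{j}/\tau_{i})^{\beta/2}$. These bounds form a geometric series with sum at most $CA^{-\beta/2}$, which is less than $\eta/2$ for $A$ large. This completes the induction.

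Take the last index $i$ with $\tau_{i}\leq\delta$. The segment $\gamma_{j}([\tau_{i},\tau_{i+1}])$ has length between $\lambda\delta/2$ and $\lambda\delta$, and lies in a compact subset of the regular part which does not depend on $j$. By Lemma \ref{limit} (1), a subsequence converges to a straight segment, whose velocity $v_{+}$ satisfies
$$
|v_{+}-w_{+}|\leq\eta,\qquad P(v_{+})=\kappa.
$$
The same argument for negative times gives a vector $v_{-}$ with $|v_{-}-w_{-}|\leq\eta$ and $P(v_{-})=\kappa$. Letting $\eta\to0$ proves (\ref{inout}).

By (\ref{inout}), the function $e\mapsto P(w'+me)$ is locally constant, hence constant, on the unit circle of every Lagrangian plane. Given unit vectors $e,e'\in V$, choose a unit vector $e''\in V$ orthogonal to $Ie$ and $Ie'$. Then $e,e''$ lie in a common Lagrangian plane, and so do $e',e''$. Therefore $P(w'+me)=P(w'+me')$.
\end{proof}

By Lemma \ref{invariance} and condition $(*)$, $P$ is constant on $S^{n-1}$. This contradicts Lemma \ref{nontrivial}, and Proposition \ref{orbprop} is proved.

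\section{The exceptional set in the moduli space}

Let $\mathcal M$ be a connected component of the moduli space of metrics with holonomy $G_{2}$ or $\Spin(7)$ on a compact manifold $M$, modulo diffeomorphisms isotopic to the identity. By Joyce's deformation theorems (\cite{jbook}, Sections 10.4 and 10.7), a neighbourhood of any point of $\mathcal M$ is parametrized by a family of metrics $g_{b}$, with $b$ in a Euclidean ball. This family is obtained by applying the implicit function theorem to a real-analytic map of H\"older spaces. So $g_{b}$ depends real-analytically on $b$, as an element of a H\"older space $C^{k,\alpha}$ with $k\geq1$ (compare Koiso's theorem, \cite{besse}, Theorem 12.49). Analytic subsets and null sets of $\mathcal M$ are defined by means of these parametrizations.

\begin{prop}\label{analytic}
The set $Z_{p}\subset\mathcal M$ of metrics with a non-trivial Killing tensor of rank $p$ is a closed real-analytic subset. Either $Z_{p}=\mathcal M$, or $Z_{p}$ is nowhere dense and has measure zero.
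\end{prop}

\begin{proof}
The Killing operators $d_{b}:H^{1}\to L^{2}$ of the metrics $g_{b}$ depend analytically on $b$. Write
$$
H^{1}=\ker d_{0}\oplus E,\qquad L^{2}=d_{0}(E)\oplus F,
$$
with $E$ and $F$ closed, and let $\pi$ be the projection onto $d_{0}(E)$. For $b$ near $0$, the operator $\pi d_{b}|_{E}$ is invertible. The kernel of $d_{b}$ is then isomorphic to the kernel of
$$
A_{b}:\ker d_{0}\to F,\qquad A_{b}K:=d_{b}\big(K-(\pi d_{b}|_{E})^{-1}\pi d_{b}K\big).
$$
The trivial Killing tensors form a space of dimension one or zero, according to the parity of $p$. So $g_{b}\in Z_{p}$ if and only if the minors of a certain size of the finite matrix $A_{b}^{*}A_{b}$ vanish. These minors are analytic functions of $b$.

By the identity theorem, the interior of $Z_{p}$ is closed in $\mathcal M$. As $\mathcal M$ is connected, this interior is either all of $\mathcal M$ or empty. In the second case $Z_{p}$ is locally contained in the zero set of a non-zero analytic function, so it has measure zero.
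\end{proof}

For the component $\mathcal M$ in Theorem \ref{main}, Propositions \ref{tcsprop} and \ref{orbprop} show that $Z_{p}\neq\mathcal M$ for every $p$. Thus $\bigcup_{p}Z_{p}$ is meagre and has measure zero. This finishes the proof of Theorem \ref{main}.

\begin{cor}
Let $\mathcal M$ be as in Theorem \ref{main} and let $g\in\mathcal M\setminus\bigcup_{p}Z_{p}$.
\begin{enumerate}
\item Every smooth first integral of the geodesic flow on $TM$ which is real-analytic on the fibres is a function of $|v|^{2}$.
\item Every linear differential operator on functions which commutes with the Laplacian $\Delta$ is a polynomial in $\Delta$.
\item If $M$ is simply connected, then every Killing tensor on a connected open subset of $M$ is trivial.
\end{enumerate}
\end{cor}

\begin{proof}
The homogeneous terms in the Taylor expansion of a first integral along the zero section are Killing tensors, so they are trivial. The restrictions of the integral to the lines $\R v$, with $|v|=1$, are then analytic functions with the same even Taylor series. This proves the first claim.

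If an operator commutes with $\Delta$, its principal symbol Poisson-commutes with $|\xi|^{2}$, so it is a Killing tensor. Subtracting a multiple of a power of $\Delta$ lowers the order, and the second claim follows by induction.

Finally, Killing tensors of rank $p$ correspond to the parallel sections of a natural connection on a bundle of finite rank \cite{gl}. This connection is real-analytic, because Einstein metrics are real-analytic \cite{dk}. On a simply connected manifold, a local parallel section of an analytic connection extends to a global one. The third claim follows.
\end{proof}

\end{document}
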